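\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\Stop}{Stop}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\di}{\,\mathrm{d}}

\begin{document}

\title{Favard Length Versus Short Curves:\\
A Square Root Law and an Exponential Law for Regular Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
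\maketitle

\begin{abstract}
Peres and Solomyak asked how the Favard length of the
$\delta$-neighborhood of a planar set is related to $\ell$, the size of
the largest part of the set lying within $\delta$ of a curve of unit
length. For Ahlfors regular sets the best known lower bound was
$\ell\log(1/\ell)$, and D\k{a}browski posed the problem of improving it.
We solve this problem by constructing a purely unrectifiable Ahlfors
regular set for which the Favard length is at least a constant multiple
of $\sqrt{\ell}$ at every scale. We also show that a regular set of
Favard length $\kappa$ may meet all Lipschitz graphs in sets of length
at most $e^{-c/\kappa}$, whatever bound is prescribed for their
Lipschitz constants. Both laws are exact if the Favard length is replaced
by its usual $L^2$ minorant, for which we prove matching estimates on all
Ahlfors regular sets. Our arguments combine a multiscale flatness
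estimate for curves with a packing estimate for conical energies.
\end{abstract}

\section{Introduction}

We construct Ahlfors regular sets whose projections are much larger than
their intersections with short curves suggest. The main example answers a
problem of D\k{a}browski~\cite{Da24} on the quantitative form of
Besicovitch's projection theorem, and it gains a power where only a
logarithm was known. We then show that the examples are extremal among all
lower bounds coming from the $L^2$ norms of the projections of a measure
over an arc of directions.

We work with a compact set $E\subset\RR^2$ that is \emph{Ahlfors regular}.
This means that for some constant $A\geq1$,
\begin{equation}\label{eq:regular}
A^{-1}r\leq\HH(E\cap B(x,r))\leq A\,r
\quad\text{for all } x\in E \text{ and } 0<r\leq\diam(E).
\end{equation}
Let $\pi_\theta(x)=x_1\cos\theta+x_2\sin\theta$, and let $F(\delta)$ denote
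the closed $\delta$-neighborhood of a set $F$. The two quantities that we
compare are the \emph{Favard length}
$$
\Fav(F)=\int_0^\pi|\pi_\theta(F)|\di\theta
$$
and the \emph{Peres--Solomyak content}
$$
\ell(E,\delta)=\sup\left\{\HH_\infty\big(E\cap\Gamma(\delta)\big):
\Gamma\text{ is a curve of length at most }\diam(E)\right\},
$$
where $\HH_\infty$ is the one-dimensional Hausdorff content.

If $E$ is purely unrectifiable, then $\ell(E,\delta)$ tends to zero with
$\delta$, and by Besicovitch's theorem~\cite{Be39} so does
$\Fav(E(\delta))$. Peres and Solomyak~\cite[Question~7.5]{PS02} asked for
an estimate of the latter in terms of the former. No such estimate holds
for general sets of finite length
(see~\cite[Proposition~6.1]{CDOV} and~\cite[Section~1.3]{Da24}). For Ahlfors
regular sets of unit diameter, D\k{a}browski~\cite{Da24} proved that for
every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:dabrowski}
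\Fav(E(\delta))\leq C\left(\log\log\log\frac{C_\varepsilon}{\ell(E,18\delta)}
\right)^{-1/(3+\varepsilon)}.
\end{equation}

The benchmark in the opposite direction is the four-corner Cantor set $K$.
It satisfies $\ell(K,4^{-n})\approx1/n$, and Bateman and
Volberg~\cite{BV10} showed that $\Fav(K(4^{-n}))\geq c\log(n)/n$. That is,
\begin{equation}\label{eq:BV}
\Fav(K(\delta))\geq c\,\ell(K,\delta)\log\frac1{\ell(K,\delta)}\,.
\end{equation}
The problem posed in~\cite[Section~1.3]{Da24} is to find Ahlfors regular
sets that improve equation~\eqref{eq:BV}. Our primary result solves it.

\begin{theorem}\label{thm:main}
There exist a purely unrectifiable Ahlfors regular set $E_*\subset[0,1]^2$
and a constant $C_1$ such that for all $0<\delta\leq1/2$,
$$
\frac{C_1^{-1}}{\log(1/\delta)}\leq\ell(E_*,\delta)\leq\frac{C_1}{\log(1/\delta)}
\qquad\text{and}\qquad
\Fav(E_*(\delta))\geq C_1^{-1}\sqrt{\ell(E_*,\delta)}\,.
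$$
\end{theorem}

Thus short curves see the same amount of $E_*$ as of $K$. Nevertheless, no
estimate of the form $\Fav(E(\delta))\leq C\,\ell(E,\delta)^{p}$ with
$p>1/2$ is valid for Ahlfors regular sets.

The example is also relevant to the conjectured inequality
$\gamma\geq c\Fav$ between analytic capacity and Favard length
(see~\cite{CT20,Da24}). Superlinear versions of that inequality hold for the
neighborhoods of certain self-similar sets~\cite{JMMR}. They cannot hold for
all purely unrectifiable regular sets, in view of the following consequence
of our construction.

\begin{corollary}\label{cor:gamma}
For all $0<\delta\leq1/2$ we have
$\gamma(E_*(\delta))\approx(\log(1/\delta))^{-1/2}$. In particular,
$\gamma(E_*(\delta))\leq C\Fav(E_*(\delta))$.
\end{corollary}

We next explain in what sense the exponent $1/2$ is the right one. For an
open arc of directions $I$ and a compact set $F$, define the
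\emph{projection capacity}
\begin{equation}\label{eq:capacity}
\CC_I(F)=\sup_\nu\left(\int_I\|\pi_\theta\nu\|_2^2\di\theta\right)^{-1},
\end{equation}
where $\nu$ ranges over the Borel probability measures on $F$. It satisfies
$\Fav(F)\geq|I|^2\,\CC_I(F)$. For $I=(0,\pi)$ it is the Riesz capacity
used by Mattila~\cite{Ma90}, and for general arcs it is the quantity studied
by Chang and Tolsa~\cite{CT20}. The lower bound in Theorem~\ref{thm:main} is
in fact proved for $\CC_I$, and it has the following converse.

\begin{theorem}\label{thm:converse}
Let $E$ be Ahlfors regular with constant $A$ and $\diam(E)=1$, and let $I$
be an open arc. There exists a constant $C_2=C_2(A,|I|)$ with the following
properties.
\begin{enumerate}
\item[(a)] If $0<\delta\leq1$ and $\kappa=\CC_I(E(\delta))$, then there is a
curve $\Gamma$ of length at most $C_2/\kappa$ with
$\HH(E\cap\Gamma(\delta))\geq\kappa/C_2$. Moreover,
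$$
\CC_I(E(\delta))\leq C_2\sqrt{\ell(E,\delta)}\,.
$$
\item[(b)] If $\kappa=\CC_I(E)>0$, then there is a Lipschitz graph $\Gamma$
with Lipschitz constant at most $C_2$ such that
$$
\HH(E\cap\Gamma)\geq e^{-C_2/\kappa}.
$$
\end{enumerate}
\end{theorem}

Here and below, a Lipschitz graph may be taken over any line. The main
theorem of~\cite{Da24} produces a big piece of a Lipschitz graph in any
regular set with $\Fav(E)\geq\kappa\,\HH(E)$. The Lipschitz constant there
is doubly exponential in a power of $1/\kappa$, and the reciprocal of the
size of the piece is triply exponential. Our last theorem shows that one
exponential in the size can never be removed, even at the price of an
arbitrarily large Lipschitz constant. It also shows that part~(b) above is
sharp.

\begin{theorem}\label{thm:graphs}
Let $I=(-\pi/4,\pi/4)$. There exist absolute constants $A$ and $c>0$ with the
following property. For every integer $N\geq1$ and every $L\geq1$ there is an
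Ahlfors regular set $E$ with constant $A$, with $\HH(E)=1$ and
$1/2\leq\diam(E)\leq\sqrt2$, such that
$$
\Fav(E)\geq\CC_I(E)\geq\frac cN\,,
\qquad\text{whereas}\qquad
\HH(E\cap\Gamma)\leq4\left(\frac34\right)^N
$$
for every Lipschitz graph $\Gamma$ with Lipschitz constant at most $L$.
\end{theorem}

We do not prove Theorem~\ref{thm:converse} with $\Fav$ in place of $\CC_I$,
and we do not improve the upper bound in equation~\eqref{eq:dabrowski}. The
optimal dependence is therefore determined here for the projection capacity,
while for the Favard length we obtain the lower bounds only.

The closest earlier work on examples is~\cite{BV10}. Wilson~\cite{Wi17}
constructed purely unrectifiable sets whose Favard length decays arbitrarily
slowly in $\delta$, and prescribed rates of decay are also studied
in~\cite{CDD}. Slow decay in $\delta$ does not by itself improve
equation~\eqref{eq:BV}, since $\ell$ may decay slowly as well (this point is
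raised in~\cite{Da24}). Theorem~\ref{thm:converse} is a sharp quantitative
version, in the plane, of the theorem of Martikainen and Orponen~\cite{MO18}
that $L^2$ projections over an arc yield big pieces of Lipschitz graphs. The
passage from projections to conical energies in its proof is due
to~\cite{MO18,CT20}, and its stopping time argument is a simple relative of
the corona decompositions in~\cite{DS93,CT20}.

The idea behind Theorem~\ref{thm:main} is that lines and curves pay
differently for branching. In the branching picture of random Cantor sets
from~\cite{PS02}, a typical line meeting the $n$th generation meets about $n$
of its squares. This suggests keeping only a segment of relative length $1/n$
in each square, which should cost only a constant factor in the projections.
A curve, however, must follow all $n$ generations of branching to collect
these segments. With unit length it reaches a fraction $1/n$ of them, and so
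it collects a total length of $1/n^2$. We hide such families of segments, for
all $n=4^r$ simultaneously, in a single regular set. The lower bound on the
projections is then a second moment computation in the manner
of~\cite{Ma90}. The upper bound on curves follows by charging well-shaped
triangles to Jones's flatness numbers~\cite{Jo90} and solving a recursion
across scales.

\subsection{Organization of the Paper}

Section~\ref{sec:notation} fixes the notation and states the results that we
quote. Section~\ref{sec:set} constructs $E_*$. In
Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to two
propositions, which are proved in Sections~\ref{sec:moment}
and~\ref{sec:flatness}. Theorems~\ref{thm:converse} and~\ref{thm:graphs} are
proved in Sections~\ref{sec:converse} and~\ref{sec:graphs}, respectively. The
Appendix verifies the regularity of $E_*$ and proves
Corollary~\ref{cor:gamma}.

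\section{Basic Notation and Definitions}\label{sec:notation}

Balls are closed, and $|\cdot|$ denotes the Euclidean norm of a vector or
the Lebesgue measure of a subset of $\RR$. The letters $C$ and $c$ denote
positive constants that may change from line to line. They are absolute,
except in Section~\ref{sec:converse} and where $A$ or $I$ is unspecified, in
which case they may depend on $A$ and $|I|$. We write $a\approx b$ if
$c\,b\leq a\leq C\,b$.

For a measure $\nu$ on $\RR^2$, we identify its projection $\pi_\theta\nu$
with its density, and we set $\|\pi_\theta\nu\|_2=\infty$ if there is no
density in $L^2(\RR)$. By the Cauchy--Schwarz inequality, every compact set
$F$ satisfies
\begin{equation}\label{eq:CS}
\nu(F)^2\leq\|\pi_\theta\nu\|_2^2\cdot|\pi_\theta(F)|
\end{equation}
whenever $\|\pi_\theta\nu\|_2<\infty$. Taking square roots, integrating over
$I$ and applying the same inequality again gives
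\begin{equation}\label{eq:fav-cap}
\Fav(F)\geq|I|^2\,\CC_I(F).
\end{equation}

If $E$ satisfies equation~\eqref{eq:regular}, then
$\HH(E\cap U)\leq A\diam(U)$ for every closed set $U$. Hence
\begin{equation}\label{eq:content}
\HH(F)\leq A\,\HH_\infty(F)\quad\text{for all Borel sets }F\subseteq E.
\end{equation}

\subsection{Flatness of Curves}

For a dyadic square $Q$ with side length $s(Q)$, let $3Q$ be the concentric
square with three times the side length. For a curve $\Gamma$, let
$\beta_\Gamma(Q)$ be the least width of a strip containing $\Gamma\cap3Q$,
divided by $s(Q)$. Jones's theorem~\cite{Jo90} states that every rectifiable
curve satisfies
\begin{equation}\label{eq:jones}
\sum_{Q\text{ dyadic}}\beta_\Gamma(Q)^2\,s(Q)\leq C\,\HH(\Gamma).
\end{equation}

\subsection{Conical Energy}

For $0<\alpha\leq1$, let $X_\alpha=\{v\in\RR^2:|v_1|<\alpha|v_2|\}$. Chang and
Tolsa~\cite[Section~3.1]{CT20} proved that every finite, compactly supported
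Borel measure $\nu$ satisfies
\begin{equation}\label{eq:conical}
\iint_{x-y\in X_\alpha}\frac{\di\nu(x)\di\nu(y)}{|x-y|}
\leq\int_{-\arctan\alpha}^{\arctan\alpha}\|\pi_\theta\nu\|_2^2\di\theta.
\end{equation}

\subsection{Multiscale Partitions}\label{subsec:cubes}

Let $E$ be Ahlfors regular with $\diam(E)=1$. There exist a constant
$C_0=C_0(A)\geq1$ and Borel partitions $\DD_j$ of $E$, $j\geq0$, each refining
the previous one, such that
\begin{equation}\label{eq:cubes}
\diam(Q)\leq C_0\,2^{-j}\quad\text{and}\quad\HH(Q)\geq C_0^{-1}2^{-j}
\quad\text{for all }Q\in\DD_j
\end{equation}
(see~\cite{Dav91,DS93}). We call $Q\in\DD_j$ a \emph{cube of generation} $j$
and write $s(Q)=2^{-j}$. Cubes of different generations are regarded as
different even if they coincide as sets. Equations~\eqref{eq:regular}
and~\eqref{eq:cubes} show that $\#\DD_0\leq C$, and that any family
$\mathcal F$ of disjoint descendants of a cube $R$ satisfies
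\begin{equation}\label{eq:packing}
\sum_{Q\in\mathcal F}s(Q)\leq C\,s(R).
\end{equation}

\section{Corner Squares, Diagonal Squares and the Set $E_*$}\label{sec:set}

\subsection{Two Patterns of Subdivision}

A \emph{word} is a finite sequence $w=w_1\cdots w_j$ of letters from
$\{0,1,2,3\}$, and $|w|=j$ is its length. Each word will be declared either a
\emph{corner word} or a \emph{diagonal word}. We set
$$
(d_0(w),d_1(w),d_2(w),d_3(w))=
\begin{cases}
\big((0,0),(3,0),(0,3),(3,3)\big),&\text{if $w$ is a corner word;}\\
\big((0,0),(1,1),(2,2),(3,3)\big),&\text{if $w$ is a diagonal word.}
\end{cases}
$$
Starting with $z_\emptyset=(0,0)$, we define
$$
z_{wi}=z_w+4^{-|w|-1}d_i(w)\qquad\text{and}\qquad
Q_w=z_w+\big[0,4^{-|w|}\big]^2 .
$$
Thus the four children of $Q_w$ occupy its corners in the first case and its
diagonal in the second. Distinct words give distinct closed dyadic squares.

\subsection{Marked Words}

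For $r\geq3$ we let
$$
n_r=4^r\qquad\text{and}\qquad t_r=16^{r-1},
$$
and we note that $n_r+r<t_r$.

\begin{definition}\label{def:marked}
A word $w$ is \emph{$r$-marked} if $|w|\geq n_r+r$ and
$w_{n_r+1}=\dots=w_{n_r+r}=0$. It is a diagonal word if, for some $r\geq3$, it
is $r$-marked and $|w|<t_r$. All other words are corner words. We define
$$
E_*=\bigcap_{j\geq0}\ \bigcup_{|w|=j}Q_w .
$$
\end{definition}

In both patterns the letter $0$ selects the lower left subsquare and the
letter $3$ selects the upper right one. Therefore $E_*$ contains both
endpoints of the diagonal of every $Q_w$, and in particular
$\diam(E_*)=\sqrt2$. The following routine fact is checked in
Appendix~\ref{app:regular}.

\begin{lemma}\label{lem:regular}
The set $E_*$ is Ahlfors regular.
\end{lemma}

\subsection{Clean Words}

We call a word of length $n\geq1$ \emph{clean} if each of its prefixes of
length $j$, where $\lfloor n/2\rfloor\leq j<n$, is a corner word. Let
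$$
\Lambda_n=\{r\geq3:\ n_r+r<n\ \text{ and }\ t_r>n/2\}.
$$

\begin{lemma}\label{lem:clean}
A word of length $n$ that is not clean is $r$-marked for some
$r\in\Lambda_n$. Furthermore,
\begin{equation}\label{eq:lambda-sums}
\sum_{r\in\Lambda_n}16^{-r}\leq\frac{2}{15\,n}\qquad\text{and}\qquad
\sum_{r\in\Lambda_n}4^{-r}\leq\frac{C}{\sqrt n}\,.
\end{equation}
\end{lemma}

\begin{proof}
Such a word has a diagonal prefix of length $j$ with
$\lfloor n/2\rfloor\leq j<n$. This prefix is $r$-marked for some $r$ with
$n_r+r\leq j<t_r$, and so $t_r\geq\lfloor n/2\rfloor+1>n/2$. Every
$r\in\Lambda_n$ satisfies $16^{-r}<1/(8n)$, and summing geometric series gives
equation~\eqref{eq:lambda-sums}.
\end{proof}

\section{Reduction of Theorem~\ref{thm:main}}\label{sec:reduction}

The theorem rests on the following two estimates.

\begin{proposition}\label{prop:projections}
If $I_0=(0,\pi/2)$ and $0<\delta\leq1/2$, then
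$$
\CC_{I_0}(E_*(\delta))\geq\frac{c}{\sqrt{\log(1/\delta)}}\,.
$$
\end{proposition}

\begin{proposition}\label{prop:curves}
If $0<\delta\leq1/2$, then
$$
\ell(E_*,\delta)\leq\frac{C}{\log(1/\delta)}\,.
$$
\end{proposition}

Together with equation~\eqref{eq:fav-cap}, they give
$\Fav(E_*(\delta))\geq c\sqrt{\ell(E_*,\delta)}$. The lower bound on
$\ell(E_*,\delta)$ follows from Proposition~\ref{prop:projections} and
Theorem~\ref{thm:converse}(a), applied to $E_*/\sqrt2$. The proof of the
latter theorem is independent of the example.

Letting $\delta\to0$ in Proposition~\ref{prop:curves} shows that
$\HH_\infty(E_*\cap\Gamma)=0$ for every curve $\Gamma$ of length at most
$\sqrt2$. Hence $\HH(E_*\cap\Gamma)=0$ for every rectifiable curve, and $E_*$
is purely unrectifiable. In view of Lemma~\ref{lem:regular}, it remains to
prove the two propositions.

\section{Proof of Proposition~\ref{prop:projections} via a Second Moment}
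\label{sec:moment}

Let $r\geq3$ be the smallest integer with $t_r\geq\log_4(1/\delta)$, and put
$$
n=n_r,\qquad a=4^{-n-r}=\frac{4^{-n}}{n}\,.
$$
Since $n=4\sqrt{t_r}$, the minimality of $r$ gives
\begin{equation}\label{eq:n-size}
n\leq C\sqrt{\log(1/\delta)}\,.
\end{equation}

For each word $u$ of length $n$, consider the word $u0^r$ obtained by
appending $r$ zeros. The diagonal of its square is the segment
$$
S_u=z_u+\{(t,t):0\leq t\leq a\}.
$$
The word $u0^r$ and all its extensions of length less than $t_r$ are diagonal
words. Hence $S_u$ is the union of the diagonals of squares $Q_w$ with
$|w|=t_r$. The endpoints of these diagonals lie in $E_*$, and
$4^{-t_r}\leq\delta$, so $S_u\subseteq E_*(\delta)$.

Let $\nu$ be the probability measure that spreads mass $4^{-n}$ uniformly over
each $S_u$. For $\theta\in I_0$ the intervals $\pi_\theta(S_u)$ have a common
length between $a$ and $\sqrt2\,a$. Therefore
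$$
\pi_\theta\nu\leq n\sum_{|u|=n}\mathbf 1_{\pi_\theta(S_u)} .
$$
If $u\neq v$, then $\pi_\theta(S_u)$ meets $\pi_\theta(S_v)$ only when
$|\pi_\theta(z_u-z_v)|\leq\sqrt2\,a$. This holds on a set of directions of
measure at most $C\,a/|z_u-z_v|$. Consequently,
\begin{equation}\label{eq:second-moment}
\int_{I_0}\|\pi_\theta\nu\|_2^2\di\theta
\leq C\,n^2\left(4^na+a^2\sum_{|u|=n}\ \sum_{\substack{|v|=n\\v\neq u}}
\frac1{|z_u-z_v|}\right).
\end{equation}

The points $z_u$ are distinct points of $4^{-n}\ZZ^2\cap[0,1]^2$. For
$0\leq j\leq n$, a ball of radius $4^{-j}$ meets at most $C$ squares $Q_w$ with
$|w|=j$, and thus it contains at most $C\,4^{n-j}$ of these points. Splitting
the inner sum of equation~\eqref{eq:second-moment} into annuli, we bound it by
$$
C\sum_{j=0}^{n}4^{j}\cdot4^{n-j}\leq C\,n\,4^n .
$$
Since $4^na=1/n$, we conclude that
$$
\int_{I_0}\|\pi_\theta\nu\|_2^2\di\theta
\leq C\,n^2\left(\frac1n+\frac{n}{n^2}\right)\leq C\,n .
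$$
The proposition follows from this and equation~\eqref{eq:n-size}.\qed

\section{Proof of Proposition~\ref{prop:curves} via Multiscale Flatness}
\label{sec:flatness}

Since $\ell(E_*,\delta)\leq\sqrt2$, we may assume that $\delta\leq1/128$. Let
$m\geq1$ be the largest integer with $4^{-m}\geq32\,\delta$, so that
$m\approx\log(1/\delta)$. Fix a curve $\Gamma$ of length at most $\sqrt2$.

We say that a word $w$ with $|w|\leq m$ is \emph{visited} if
$\dist(\Gamma,Q_w)\leq\delta$. Prefixes of visited words are visited. For
$0\leq n\leq m$ let
$$
v_n=4^{-n}\cdot\#\{w:\ |w|=n\text{ and $w$ is visited}\}.
$$
The visited squares of generation $m$ cover $E_*\cap\Gamma(\delta)$, and so
\begin{equation}\label{eq:cover}
\HH_\infty\big(E_*\cap\Gamma(\delta)\big)\leq\sqrt2\,v_m .
\end{equation}
It therefore suffices to prove that $v_m\leq C/m$.

\subsection{Packing the Visited Corner Words}

\begin{lemma}\label{lem:corner-packing}
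There exists an absolute constant $C_3$ such that
$$
\sum\left\{4^{-|w|}:\ |w|<m\text{ and $w$ is a visited corner word}\right\}
\leq C_3 .
$$
\end{lemma}

\begin{proof}
For a visited word $w$ with $|w|<m$, let
$$
\Delta(w)=4^{-|w|}-4^{-|w|-1}\cdot\#\{i:wi\text{ is visited}\}\geq0 .
$$
These numbers add up to $v_0-v_m\leq1$. If some child of $w$ is not visited,
then $\Delta(w)\geq4^{-|w|}/4$. Such words thus contribute at most $4$ to the
sum.

Now let $w$ be a corner word all of whose children are visited, and put
$s=4^{-|w|}$ and $\eta=\delta/s\leq1/128$. For $i=0,1,3$ choose a point
$p_i\in\Gamma$ within $\delta$ of $Q_{wi}$. Write $p_1-p_0=(x,y)$ and
$p_3-p_1=(x',y')$. The positions of the three corner subsquares give
$$
x,\,y'\geq\left(\tfrac12-2\eta\right)s\qquad\text{and}\qquad
|x'|,\,|y|\leq\left(\tfrac14+2\eta\right)s .
$$
Hence
$$
xy'-x'y\geq\tfrac34\left(\tfrac14-4\eta\right)s^2\geq\frac{s^2}8\,.
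$$
The triangle $p_0p_1p_3$ lies in $3Q_w$. Its area is at least $s^2/16$ and its
diameter is at most $2s$, so its width is at least $s/16$. Thus
$\beta_\Gamma(Q_w)\geq1/16$. By equation~\eqref{eq:jones}, the words of this
second kind contribute at most $C\,\HH(\Gamma)\leq C$.
\end{proof}

\subsection{A Recursion Across Scales}

\begin{lemma}\label{lem:recursion}
If $1\leq n\leq m$, then
$$
v_n\leq\frac{2C_3}{n}+\sum_{r\in\Lambda_n}4^{-r}\,v_{n_r}\,.
$$
\end{lemma}

\begin{proof}
Let $v_n'$ be the contribution to $v_n$ of the clean words. Fix $j$ with
$\lfloor n/2\rfloor\leq j<n$. Each visited clean word of length $n$ extends a
visited corner word of length $j$, and therefore
$$
v_n'\leq4^{-j}\cdot\#\{w:\ |w|=j\text{ and $w$ is a visited corner word}\}.
$$
There are at least $n/2$ such values of $j$. Summing over them and applying
Lemma~\ref{lem:corner-packing} gives $v_n'\leq2C_3/n$.

By Lemma~\ref{lem:clean}, every other visited word of length $n$ is $r$-marked
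for some $r\in\Lambda_n$. Such a word consists of a visited word of length
$n_r$, followed by $r$ zeros and by $n-n_r-r$ further letters. For a given $r$
these words contribute at most
$$
4^{-n}\cdot\big(4^{n_r}v_{n_r}\big)\cdot4^{n-n_r-r}=4^{-r}v_{n_r}.\qedhere
$$
\end{proof}

\subsection{Concluding the Proof of Proposition~\ref{prop:curves}}

We claim that $v_n\leq3C_3/n$ for all $1\leq n\leq m$, and we argue by induction
on $n$. If $r\in\Lambda_n$, then $n_r<n$, and so $v_{n_r}\leq3C_3\,4^{-r}$.
Lemma~\ref{lem:recursion} and equation~\eqref{eq:lambda-sums} now give
$$
v_n\leq\frac{2C_3}{n}+3C_3\sum_{r\in\Lambda_n}16^{-r}
\leq\left(2+\frac25\right)\frac{C_3}{n}\leq\frac{3C_3}{n}\,.
$$
This includes the initial cases, where $\Lambda_n$ is empty. Taking $n=m$ and
using equation~\eqref{eq:cover} proves the proposition.\qed

\section{Proof of Theorem~\ref{thm:converse} via Conical Energy}
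\label{sec:converse}

We treat both parts together, taking $\delta=0$ in part~(b). Put $W=2/\kappa$,
and choose a probability measure $\nu$ on $E(\delta)$ such that
\begin{equation}\label{eq:W}
\int_I\|\pi_\theta\nu\|_2^2\di\theta\leq W .
\end{equation}
Since $\diam(E(\delta))\leq3$, equation~\eqref{eq:CS} shows that $W\geq|I|/3$.
We also fix a direction $\theta_0$ with
\begin{equation}\label{eq:theta0}
\|\pi_{\theta_0}\nu\|_2^2\leq W/|I| .
\end{equation}
After a rotation we may assume that $I\supseteq(-\arctan\alpha,\arctan\alpha)$,
where $\alpha\in(0,1]$ depends only on $|I|$. By equation~\eqref{eq:conical},
the conical energy of $\nu$ in $X_\alpha$ is at most $W$.

\subsection{Active Cubes and Bad Cubes}

If $\delta>0$, define $m\geq0$ by $\delta\leq2^{-m}<2\delta$. If $\delta=0$, set
$m=\infty$ and $2^{-m}=0$. Only cubes of generation at most $m$ are considered
below. Let $\tau:E(\delta)\to E$ be a Borel map that assigns to each point a
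nearest point of $E$, and let $\widehat Q=\tau^{-1}(Q)$. For each $j$ the sets
$\widehat Q$, $Q\in\DD_j$, partition $E(\delta)$, and
$$
\diam(\widehat Q)\leq C_4\,s(Q),\qquad\text{where }C_4=C_0+2 .
$$

Put $c_0=1/(2AC_0)$. Let $G$ be the set of points $x\in E(\delta)$ such that
$\nu(\widehat Q)\geq c_0\,s(Q)$ for every cube $Q$ with $x\in\widehat Q$. The
maximal cubes violating this inequality are disjoint. By
equation~\eqref{eq:cubes}, their side lengths add up to at most
$C_0\HH(E)\leq AC_0$. Hence
\begin{equation}\label{eq:G}
\nu(G)\geq1/2 .
\end{equation}
We call a cube $Q$ \emph{active} if $\widehat Q$ meets $G$. Every active cube
satisfies $\nu(\widehat Q)\geq c_0\,s(Q)$.

\begin{definition}\label{def:bad}
Let $M=16\,C_4/\alpha$. A cube $Q\in\DD_j$ is \emph{bad} if there exist points
$x\in G\cap\widehat Q$ and $y\in G$ such that
\begin{equation}\label{eq:bad}
x-y\in X_{\alpha/2}\qquad\text{and}\qquad M2^{-j}\leq|x-y|<2M2^{-j}.
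\end{equation}
\end{definition}

We will use the following observation. If $x,y\in G$, $x-y\in X_{\alpha/2}$ and
$|x-y|\geq M2^{-m}$, then equation~\eqref{eq:bad} holds for some $0\leq j\leq m$,
because $|x-y|\leq3<M$. The cubes of generation $j$ containing $\tau(x)$ and
$\tau(y)$ are then both bad.

\begin{proposition}\label{prop:bad}
There exists a constant $C_5=C_5(A,|I|)$ such that
$$
c_0\sum_{Q\text{ bad}}s(Q)\leq\sum_{Q\text{ bad}}\nu(\widehat Q)\leq C_5\,W .
$$
\end{proposition}

\begin{proof}
The first inequality holds because bad cubes are active. For a bad cube
$Q\in\DD_j$, fix $x$ and $y$ as in Definition~\ref{def:bad}, and let $Q'\in\DD_j$
be the active cube with $y\in\widehat{Q'}$. Put $v=x-y$. If $x'\in\widehat Q$ and
$y'\in\widehat{Q'}$, then $v'=x'-y'$ satisfies
$$
|v'-v|\leq2C_4\,2^{-j}=\frac{\alpha M2^{-j}}8\leq\frac\alpha4\,|v_2| ,
$$
since $|v_2|\geq|v|/2$. It follows that
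$$
|v_1'|<\frac{3\alpha}4\,|v_2|\leq\alpha|v_2'|
\qquad\text{and}\qquad M2^{-j-1}\leq|v'|<4M2^{-j}.
$$
Thus $v'\in X_\alpha$, and
$$
\iint_{\widehat Q\times\widehat{Q'}}\frac{\di\nu(x')\di\nu(y')}{|x'-y'|}
\geq\frac{\nu(\widehat Q)\,\nu(\widehat{Q'})}{4M2^{-j}}
\geq\frac{c_0}{4M}\,\nu(\widehat Q).
$$
The sets $\widehat Q\times\widehat{Q'}$ of a given generation are disjoint, and
the bounds on $|v'|$ show that a pair $(x',y')$ occurs in at most three
generations. Summing over the bad cubes and applying
equations~\eqref{eq:conical} and~\eqref{eq:W} gives the result with
$C_5=12M/c_0$.
\end{proof}

\subsection{Construction of the Curve}

Here $\delta>0$. For each active cube $Q$ fix a point $z_Q\in G\cap\widehat Q$. A
\emph{root} is an active cube that either has generation $0$ or is a child of a
bad cube. For a root $R$, let $\Stop(R)$ be the family of maximal active cubes,
among $R$ and its descendants, that are bad or have generation $m$. Every bad
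cube, and every active cube of generation $m$, belongs to $\Stop(R)$ for its
smallest root ancestor $R$ (which may be the cube itself).

\begin{lemma}\label{lem:polygon}
For each root $R$ there is a polygonal line $\Gamma_R$ of length at most
$C\,s(R)$ whose vertices are the points $z_Q$, $Q\in\Stop(R)$.
\end{lemma}

\begin{proof}
Let $Q,Q'\in\Stop(R)$ and $v=z_Q-z_{Q'}$. We claim that
\begin{equation}\label{eq:almost-graph}
|v_2|\leq\frac2\alpha\,|v_1|+2M\,s(Q).
\end{equation}
This is clear if $v\notin X_{\alpha/2}$ or $|v|<M2^{-m}$. Otherwise there is a
$j\leq m$ with $M2^{-j}\leq|v|<2M2^{-j}$ such that the cube $P\in\DD_j$
containing $\tau(z_Q)$ is bad. Since $|v|\leq C_4\,s(R)<M\,s(R)$, the cube $P$ is
a descendant of $R$. By the maximality of $Q$, it is not a strict ancestor of
$Q$. Hence $2^{-j}\leq s(Q)$ and $|v|<2M\,s(Q)$, which proves
equation~\eqref{eq:almost-graph}.

Order the points $z_Q$ by their first coordinates, and join consecutive points
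by segments. The horizontal increments add up to at most $C_4\,s(R)$. By
equations~\eqref{eq:almost-graph} and~\eqref{eq:packing}, the total length is at
most
$$
\left(1+\frac2\alpha\right)C_4\,s(R)+2M\sum_{Q\in\Stop(R)}s(Q)\leq C\,s(R).\qedhere
$$
\end{proof}

We now connect these polygonal lines. If a root $R$ is a child of a bad cube
$P$, we join a vertex of $\Gamma_R$ to $z_P$ by a segment. Its length is at most
$2C_4\,s(R)$. We join the lines of the roots of generation $0$ to a fixed point of
$E$. Finally, let $\mathcal F$ be the family of active cubes of generation $m$,
and for each $Q\in\mathcal F$ add the segment from $z_Q$ to $\tau(z_Q)$, whose
length is at most $s(Q)$.

The result is a finite union of segments, and induction on the generation of the
roots shows that it is connected. By Lemma~\ref{lem:polygon},
equation~\eqref{eq:packing} and Proposition~\ref{prop:bad}, its total length is
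at most
$$
C+C\sum_{R\text{ root}}s(R)\leq C+C\sum_{P\text{ bad}}s(P)\leq C\,W .
$$
It can be traced by a curve $\Gamma$ of at most twice this length.

It remains to show that $\Gamma(\delta)$ contains enough of $E$. The set $G$ is
covered by the closures of the sets $\widehat Q$, $Q\in\mathcal F$, whose union
has projections of measure at most $C\,\delta\cdot\#\mathcal F$.
Equations~\eqref{eq:CS}, \eqref{eq:theta0} and~\eqref{eq:G} thus give
$\delta\cdot\#\mathcal F\geq c/W$. The balls $B(\tau(z_Q),\delta)$,
$Q\in\mathcal F$, are centered on $E$ and contained in $\Gamma(\delta)$. They have
bounded overlap, since by equations~\eqref{eq:regular} and~\eqref{eq:cubes} a
ball of radius $\delta$ meets at most $C$ cubes of $\DD_m$. Therefore
$$
\HH\big(E\cap\Gamma(\delta)\big)\geq c\,\delta\cdot\#\mathcal F\geq\frac cW\,.
$$

Cut $\Gamma$ into at most $C\,W$ arcs of length at most $1$. One of them,
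$\Gamma'$, satisfies $\HH(E\cap\Gamma'(\delta))\geq c/W^2$. By
equation~\eqref{eq:content}, we obtain $\ell(E,\delta)\geq c/W^2=c\,\kappa^2/4$.
This proves part~(a).

\subsection{Construction of the Lipschitz Graph}

Here $\delta=0$, so that $\widehat Q=Q$. By equations~\eqref{eq:regular}
and~\eqref{eq:cubes}, at most $H=H(A,|I|)$ cubes of $\DD_j$ lie within distance
$2M2^{-j}$ of a given one, where $H$ is an integer. We can thus color each $\DD_j$
with $H$ colors so that distinct cubes within this distance have different
colors.

Choose a color $\omega_j$ for each generation $j$, uniformly and independently.
Let $G_\omega$ be the set of points $x\in G$ such that, for every $j$, the cube of
$\DD_j$ containing $x$ either is not bad or has color $\omega_j$.

Suppose that $x,y\in G_\omega$ and $x-y\in X_{\alpha/2}$, and choose $j$ as in
equation~\eqref{eq:bad}. The cubes of $\DD_j$ containing $x$ and $y$ are both bad,
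and so both have color $\omega_j$. However, they are within distance $2M2^{-j}$ of
each other, and they are distinct because $M>C_0$. This is a contradiction. Hence
$$
|x_2-y_2|\leq\frac2\alpha\,|x_1-y_1|\quad\text{for all }x,y\in G_\omega ,
$$
and $G_\omega$ is contained in a Lipschitz graph $\Gamma_\omega$ with constant
$2/\alpha$.

Let $b(x)$ be the number of bad cubes containing $x$. A point $x\in G$ belongs to
$G_\omega$ with probability $H^{-b(x)}$. Proposition~\ref{prop:bad} gives
$\int b\di\nu\leq C_5W$. By equation~\eqref{eq:G} and Markov's inequality, we have
$b\leq4C_5W$ on a subset of $G$ of measure at least $1/4$. Therefore some choice of
colors satisfies
$$
\nu(E\cap\Gamma_\omega)\geq\tfrac14\,H^{-4C_5W}.
$$
Equations~\eqref{eq:CS} and~\eqref{eq:theta0}, together with $W\geq|I|/3$, now give
$$
\HH(E\cap\Gamma_\omega)\geq\big|\pi_{\theta_0}(E\cap\Gamma_\omega)\big|
\geq\frac{|I|}{16\,W}\,H^{-8C_5W}\geq e^{-CW}.
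$$
This proves part~(b).\qed

\section{Proof of Theorem~\ref{thm:graphs} via Interlaced Digits}
\label{sec:graphs}

The example is obtained from a horizontal segment by alternating two operations at
well-separated scales. The first deletes half of each segment in a periodic pattern,
and the second doubles every segment by a small vertical translation. A Lipschitz
graph cannot profit from the doubling, but it suffers from each deletion.

\subsection{The Product Set}

Fix an even integer $k$ with $2^{k/2}\geq12L$, and set
$$
a_j=(2j-1)k\qquad\text{and}\qquad b_j=2jk .
$$
Let $U$ be the closure of the set of numbers in $[0,1)$ whose binary digits in
places $a_1,\dots,a_N$ vanish. Let
$$
V=\Big\{\sum_{j=1}^N\epsilon_j2^{-b_j}:\ \epsilon_j\in\{0,1\}\Big\},
\qquad E=U\times V .
$$
Then $E$ is a finite union of horizontal segments, $|U|=2^{-N}$ and $\#V=2^N$.
Hence $\HH(E)=1$. Also $1/2\leq\diam(E)\leq\sqrt2$, since $U$ contains $0$ and
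$1/2$. If the digits of $y,y'\in V$ first differ at the index $j$, then
\begin{equation}\label{eq:V-gap}
2^{-b_j-1}\leq|y-y'|\leq2^{1-b_j}.
\end{equation}

Let $J$ be a half-open dyadic interval of length $2^{-i}$, where $i\geq0$. Then
\begin{equation}\label{eq:digit-count}
|U\cap J|\in\left\{0,\ 2^{-i-\#\{j\leq N:\,a_j>i\}}\right\}
\qquad\text{and}\qquad
\#(V\cap J)\in\left\{0,\ 2^{\#\{j\leq N:\,b_j>i\}}\right\}.
\end{equation}
The two sequences interlace, so $\#\{j\leq N:b_j>i\}-\#\{j\leq N:a_j>i\}$ is $0$ or
$1$. Thus a half-open dyadic square of side $2^{-i}$ meets $E$ in length $0$,
$2^{-i}$ or $2^{1-i}$. For every $i$, each point of $E$ lies in the closure of such
a square for which this length is positive. It follows that $E$ is Ahlfors regular
with an absolute constant.

\subsection{Bounding the Projections from Below}

Let $\nu=\HH|_E$, and let $f_p=\sum_{y\in V}\mathbf 1_{U+py}$ be the density of its
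image under $(x,y)\mapsto x+py$. For $\theta\in I=(-\pi/4,\pi/4)$ we have
$\|\pi_\theta\nu\|_2^2=\|f_{\tan\theta}\|_2^2/\cos\theta$. Consequently,
\begin{equation}\label{eq:product-energy}
\int_I\|\pi_\theta\nu\|_2^2\di\theta\leq\sqrt2\sum_{y,y'\in V}
\int_{-1}^1\big|U\cap(U+p(y-y'))\big|\di p .
\end{equation}

The terms of the sum with $y=y'$ add up to $2$. Suppose that $y$ and $y'$ first
differ at the index $j$, and put $h=|y-y'|$. By equation~\eqref{eq:V-gap}, an
interval of length $2h$ meets at most five dyadic intervals of length $2^{-b_j}$. By
equation~\eqref{eq:digit-count}, each of them meets $U$ in measure at most
$2^{-b_j}2^{j-N}$. Hence
$$
\int_{-1}^1|U\cap(U+ph)|\di p=\frac1h\int_U\big|U\cap[x-h,x+h]\big|\di x
\leq10\cdot2^{-N}\cdot2^{j-N}.
$$
There are $2^N\cdot2^{N-j}$ such ordered pairs. The right-hand side of
equation~\eqref{eq:product-energy} is therefore at most $\sqrt2\,(2+10N)$, and so
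$\CC_I(E)\geq c/N$. Since $|I|>1$, equation~\eqref{eq:fav-cap} gives
$\Fav(E)\geq\CC_I(E)$.

\subsection{Bounding the Graphs from Above}

Let $\Gamma$ be a Lipschitz graph with constant at most $L$, and suppose that
$\HH(E\cap\Gamma)>0$. Put $\alpha=\arctan(1/L)$, so that $\alpha\geq\pi/(4L)$. There
is a direction $\phi\in[0,\pi)$ such that every chord of $\Gamma$ makes an angle of
at least $\alpha$ with the lines of direction $\phi$. Since $\Gamma$ has a horizontal
chord, $\phi\in[\alpha,\pi-\alpha]$. Thus $p=\cot\phi$ satisfies $|p|\leq L$.

A non-horizontal chord with direction $\psi\in(0,\pi)$ satisfies
$|\cot\psi-p|\geq|\psi-\phi|\geq\alpha$. Therefore the map $(x,y)\mapsto t=x-py$ is
injective on $\Gamma$, and any two points of $\Gamma$ satisfy
\begin{equation}\label{eq:y-lipschitz}
|y-y'|\leq\frac{|t-t'|}{\alpha}\,.
\end{equation}
Let $T$ be the image of $E\cap\Gamma$ under this map. The map acts as a translation on
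each horizontal line, and so $|T|=\HH(E\cap\Gamma)$.

For $0\leq j\leq N$ let $m_j=b_j+k/2$, where $b_0=0$. Let $T_j$ be the union of the
half-open dyadic intervals of length $2^{-m_j}$ that meet $T$. Since
$|py|\leq L\,2^{1-b_1}\leq1$ for $y\in V$, we have $T\subseteq[-1,2]$ and $|T_0|\leq4$.
The theorem thus follows from the next lemma.

\begin{lemma}\label{lem:contraction}
If $0\leq j<N$, then $|T_{j+1}|\leq\frac34\,|T_j|$.
\end{lemma}

\begin{proof}
Let $J$ be one of the intervals forming $T_j$. By equation~\eqref{eq:y-lipschitz} and
the choice of $k$, any two points of $E\cap\Gamma$ whose images lie in $J$ satisfy
$$
|y-y'|\leq\frac{2^{-m_j}}{\alpha}<2^{-b_j-1}.
$$
By equation~\eqref{eq:V-gap}, their heights share the digits
$\epsilon_1,\dots,\epsilon_j$. Hence there is a number $y_J$ such that all these
heights lie in $[y_J,\,y_J+2^{1-b_{j+1}}]$.

Write $a=a_{j+1}$. The set $U$ is contained in the periodic set
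$$
Z=\bigcup_{i\in\ZZ}\big[2i\cdot2^{-a},\,(2i+1)\cdot2^{-a}\big].
$$
Every $t\in T\cap J$ has the form $x-py$ with $x\in Z$, and so it lies within
$L\,2^{1-b_{j+1}}$ of $Z-p\,y_J$. Consequently, $T_{j+1}\cap J$ lies in the
$\rho$-neighborhood of $Z-p\,y_J$, where
$$
\rho=L\,2^{1-b_{j+1}}+2^{-m_{j+1}}\leq3L\,2^{-k}\cdot2^{-a}\leq\tfrac14\cdot2^{-a}.
$$
This neighborhood has period $2^{1-a}$ and density at most $3/4$. Since $m_j\leq a-1$,
the length of $J$ is a multiple of the period. Thus
$|T_{j+1}\cap J|\leq\frac34|J|$, and summing over $J$ proves the lemma.
\end{proof}

\begin{remark}\label{rem:open}
Theorems~\ref{thm:main} and~\ref{thm:converse} suggest the following question, which we
leave open. Does every Ahlfors regular set of unit diameter satisfy
$\Fav(E(\delta))\leq C(A,\varepsilon)\,\ell(E,\delta)^{1/2-\varepsilon}$ for all
$\varepsilon>0$? The proof in Section~\ref{sec:converse} uses a single measure for all
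directions in an arc. A set of large Favard length need not come with such a measure,
and this is why that proof does not answer the question.
\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:regular}}\label{app:regular}

Each infinite sequence of letters determines the unique point common to the squares of
its prefixes. By compactness, this coding maps onto $E_*$. Let $\mu$ be the image of the
uniform product measure, and fix $x\in E_*$ and $0<\rho\leq\sqrt2$. Let $j\geq0$ be the
smallest integer with $\sqrt2\cdot4^{-j}\leq\rho$, so that $4^{-j}\approx\rho$.

The ball $B(x,\rho)$ contains a square $Q_w$ with $|w|=j$, and it meets at most $C$ such
squares. Each word of length $j$ carries mass $4^{-j}$. Hence $\mu(B(x,\rho))\approx\rho$.
By the standard comparison with Hausdorff measure~\cite[Theorem~6.9]{Ma95}, the measures
$\mu$ and $\HH|_{E_*}$ are comparable, and equation~\eqref{eq:regular} follows.\qed

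\subsection{Proof of Corollary~\ref{cor:gamma}}\label{app:gamma}

Recall that $\gamma(F)$ is the supremum of $|f'(\infty)|$ over the analytic functions $f$
on the complement of $F$ with $|f|\leq1$. It is monotone, translation invariant and
homogeneous of degree one. We use three published results.
\begin{enumerate}
\item For every arc $I$ and compact set $F$, we have $\gamma(F)\geq c\,\CC_I(F)$, where $c$
depends only on $|I|$~\cite[Theorem~1.1]{CT20}.
\item Analytic capacity is semiadditive: $\gamma(\bigcup_iF_i)\leq C\sum_i\gamma(F_i)$, with
$C$ independent of the number of sets~\cite{To03}.
\item The $k$th generation $K_k$ of the four-corner Cantor set satisfies
$\gamma(K_k)\approx k^{-1/2}$~\cite{MTV03}.
\end{enumerate}

The lower bound on $\gamma(E_*(\delta))$ follows from the first result and
Proposition~\ref{prop:projections}. For the upper bound we may assume that $\delta\leq1/16$.
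Choose $n\geq2$ with $4^{-n-1}<\delta\leq4^{-n}$, and put $h=\lfloor n/2\rfloor$. The set
$E_*(\delta)$ is covered by nine translates of $E_n=\bigcup_{|w|=n}Q_w$.

If $w$ is a clean word of length $n$ and $u$ is its prefix of length $h$, then
$Q_w\subseteq z_u+4^{-h}K_{n-h}$. If $w$ is not clean, then by Lemma~\ref{lem:clean} there is
an $r\in\Lambda_n$ such that $Q_w$ lies in the square of an $r$-marked word of length $n_r+r$.
For a given $r$, the side lengths of these squares add up to $4^{-r}$. The last two quoted
results and equation~\eqref{eq:lambda-sums} therefore give
$$
\gamma(E_*(\delta))\leq C\,\gamma(E_n)
\leq C\left(4^h\cdot\frac{4^{-h}}{\sqrt{n-h}}+\sum_{r\in\Lambda_n}4^{-r}\right)
\leq\frac{C}{\sqrt n}\,.
$$
Since $n\approx\log(1/\delta)$, this proves the first assertion. The second follows from it
and Theorem~\ref{thm:main}.\qed

\end{document}
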